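\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Inverse Mean Curvature Flow with a Conical Obstacle]{Solitons and Convergence of Inverse Mean Curvature Flows with a Conical Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the weak inverse mean curvature flow in a domain whose boundary is an outer obstacle. The domain is asymptotic, at infinity or at a boundary point, to a cone $Q\subset\R^{n+1}$ with smooth link. No convexity or symmetry is assumed. We derive gradient bounds for homothetic solutions with prescribed contact angle that are uniform as the angle tends to zero. From them we show that $Q$ has exactly one expanding soliton tangent to its boundary, and that it has a shrinking one, again unique, if and only if it contains no inward perimeter-minimizing cone. We then prove that the blow-down, respectively the blow-up, of the flow is the corresponding soliton. This settles in all dimensions a problem raised by K.~Xu.
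\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, let $\Omega\subset\Sn$ be a domain with smooth nonempty boundary, and let $Q=\{r\omega: r>0,\ \omega\in\Omega\}$. We consider the inverse mean curvature flow with outer obstacle in a domain $D\subset\R^{n+1}$ modelled on $Q$. Its arrival time $u$ satisfies, in a weak sense recalled in Section 2,
\begin{equation}\label{flow}
\N[u]:=\dv\frac{\nabla u}{|\nabla u|}-|\nabla u|=0\quad\text{in }D,\qquad \frac{\nabla u}{|\nabla u|}=\mu\quad\text{on }\partial D,
\end{equation}
where $\mu$ is the outer unit normal. The level sets move with speed $1/H$ and stick tangentially to $\partial D$. A \emph{soliton} of $Q$ is a solution in $D=Q$ of the form
$$
U=k\log r+f(\omega),\qquad k\ne0 .
$$
Its level sets are dilates of one another. It is \emph{expanding} if $k>0$ and \emph{shrinking} if $k<0$.

Without a boundary, the large time behavior is classical. Gerhardt \cite{Ger} and Urbas \cite{Urb} proved that star-shaped mean convex hypersurfaces become round. Huisken and Ilmanen \cite{HI} introduced weak solutions and showed that proper ones blow down to expanding spheres. Marquardt \cite{Mar} treated star-shaped hypersurfaces meeting a \emph{convex} cone \emph{orthogonally}; see also Mao and Tu \cite{MT}. In all these cases the limit is known in advance: it is a sphere or a piece of one.

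The obstacle condition in \eqref{flow} was introduced by Xu \cite{Xu}, and has since been used in \cite{ABM,Xu2}. Xu solved the initial value problem in smooth bounded domains and deduced that every domain carries a unique \emph{maximal} solution. In \cite[Appendix A]{Xu} he worked out the solitons of planar wedges, which are arcs of epicycloids and hypocycloids (cf.\ \cite{DLW}). There he raised the problem of the corresponding picture for cones with smooth link. Expanding solitons should describe the flow at infinity, and shrinking solitons should describe it near a boundary point with a convex tangent cone. To our knowledge, existence, uniqueness and convergence were all open for general cones.

In this paper we prove all three. Neither $k$ nor $f$ is explicit, and $|Df|$ is infinite on $\partial\Omega$. We therefore start from the capillary problem
\begin{equation}\label{cap}
\left\{
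\begin{array}{ll}
\displaystyle \dv\frac{Df}{V}+\frac{nk}{V}-V=\lambda&\text{in }\Omega,\\[2mm]
Df\cdot\mu=\beta V&\text{on }\partial\Omega,
\end{array}\right.
\qquad V:=\sqrt{k^2+|Df|^2},
\end{equation}
where $0\le\beta<1$ and the derivatives are taken on $\Sn$. The equation says that $\N[k\log r+f]=\lambda/r$. Solitons correspond to $\lambda=0$ and $\beta=1$.

Fix $d\in C^\infty(\Sn)$ with $|Dd|\le1$, positive in $\Omega$ and negative outside $\overline\Omega$, which is the signed distance to $\partial\Omega$ on a collar $\{|d|\le d_*\}$, where $d_*\le1/8$. Put
$$
\mu:=-Dd,\qquad q:=\frac{Df\cdot\mu}{V}.
$$
Functions and vector fields on $\Sn$ are extended homogeneously of degree zero.

\begin{theorem}[{\bf Gradient bounds uniform in the angle}]\label{thm:est}
Let $f\in C^\infty(\overline\Omega)$ solve \eqref{cap} with $k\neq0$, $0\le\beta<1$ and $|\lambda|\le\lambda_0$. There is $C=C(\Omega,\lambda_0)$ such that
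\begin{equation}\label{est}
V(1-\beta q)\le C,\qquad V\le Cd^{-1/2}\qquad\text{in }\Omega .
\end{equation}
Moreover, given $L,k_0>0$, there are $\delta>0$ and $\beta_0<1$, depending only on $\Omega,\lambda_0,L,k_0$, such that $V\ge L$ in $\{0\le d\le\delta\}$ whenever $|k|\ge k_0$ and $\beta\ge\beta_0$.
\end{theorem}

\begin{Rem}\rm
The first bound uses an auxiliary function of the kind employed for capillary graphs by Korevaar \cite{Kor} and Guan \cite{Guan}. Convexity is replaced by the inequality $|A|^2\ge H^2/n$ and the largeness of $H$, as in the estimate of Gao, Lou and Xu \cite{GLX} for mean curvature flow with a large driving force (cf.\ also \cite{LS}). Here $H$ is large wherever the gradient is, so no hypothesis is needed. In smooth bounded domains, Xu \cite{Xu} obtained estimates near the obstacle by a blow-up argument followed by the parabolic maximum principle.
\end{Rem}

Let $P$ denote perimeter in $\R^{n+1}$. A set $E$ of positive measure and locally finite perimeter is \emph{inward minimizing} if $P(E;B)\le P(F;B)$ for every ball $B$ and every $F\subset E$ with $E\setminus F\Subset B$. All cones have their vertex at the origin.

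\begin{theorem}[{\bf Solitons and their criterion}]\label{thm:sol}
Up to additive constants, the following hold.
\begin{itemize}
\item[(i)] $Q$ has exactly one expanding soliton, and $n\le k\le n+|\partial\Omega|/|\Omega|$.
\item[(ii)] $Q$ has a shrinking soliton if and only if it contains no inward minimizing cone. In that case it has exactly one, and $-|\partial\Omega|/|\Omega|\le k<0$.
\end{itemize}
In both cases $f\in C^\infty(\Omega)\cap C^{1/2}(\overline\Omega)$, and $\nabla U/|\nabla U|$ extends continuously to $\overline Q\setminus\{0\}$ with boundary value $\mu$.
\end{theorem}

\begin{Rem}\rm
There is no shrinking soliton if $Q$ contains a half-space, or one side of an area-minimizing cone. There is one if $\overline Q\setminus\{0\}\subset\{x\cdot e>0\}$ for a unit vector $e$. Indeed, for a cone $E\subset Q$ of positive measure and locally finite perimeter, the divergence theorem applied to the field $e$ shows that removing $E\cap\{x\cdot e<1\}$ strictly decreases the perimeter. This covers every convex cone with smooth link other than a half-space.
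\end{Rem}

Given a soliton, put $s:=k\log r$. Thus $s\to+\infty$ means $r\to\infty$ if $k>0$, and $r\to0$ if $k<0$. We call a domain $D$ \emph{asymptotic to $Q$} if for each $\delta>0$ the inclusions $\{d>\delta\}\subset D\subset\{d>-\delta\}$ hold where $s$ is large enough.

\begin{theorem}[{\bf Asymptotic behavior}]\label{thm:asy}
Let $U$ be a soliton of $Q$ and let $D$ be asymptotic to $Q$. Let $u$ be either
\begin{itemize}
\item[(a)] the maximal solution in $D$ starting from a $C^{1,1}$ domain $E_0\Subset D$, or
\item[(b)] an obstacle solution in $D\cap\{s>s_0\}$, with $\partial D$ locally Lipschitz there, which tends to $+\infty$ at infinity if $k>0$ and is bounded below near the origin if $k<0$.
\end{itemize}
\begin{itemize}
\item[(i)] For $x_0\in\Omega$, as $k\log\rho\to+\infty$,
$$
u(\rho x)-u(\rho x_0)\to U(x)-U(x_0)\quad\text{locally uniformly in }Q .
$$
In particular, $u(\rho x)/\log\rho\to k$.
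\item[(ii)] If $D$ coincides with $Q$ for large $s$, then $u-U$ converges to a constant as $s\to+\infty$, uniformly up to the boundary.
\end{itemize}
On the other hand, if $Q$ has no shrinking soliton, then every weak solution in $Q\cap B_R$ that is bounded below is bounded near the vertex.
\end{theorem}

\begin{Rem}\rm
Case (a) requires no regularity of $\partial D$, and neither case requires a rate for the convergence of $D$ to $Q$. At an exactly conical point, the maximal solution fills a neighborhood of the vertex in finite time if and only if $Q$ contains an inward minimizing cone.
\end{Rem}

We postpone the proof of Theorem \ref{thm:est} to Section 3. Section 2 collects facts on weak solutions, constructs the solitons, proves convergence to them, and ends with the proofs of Theorems \ref{thm:sol} and \ref{thm:asy}.

\section{Solitons and Asymptotic Behavior}

\subsection{Weak solutions}

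Following \cite{HI}, a locally Lipschitz function $u$ is a \emph{weak solution} in an open set $D$ if
\begin{equation}\label{weak}
\int_D\big(|\nabla u|-|\nabla(u-\varphi)|+\varphi|\nabla u|\big)\le0
\end{equation}
for all Lipschitz $\varphi$ with compact support in $D$.

Let $O$ be an open set in which $\partial D$ is locally Lipschitz. A function is \emph{admissible} if it is locally Lipschitz in $D\cap O$, and is bounded with integrable gradient in $D\cap K$ for each compact $K\subset O$. An admissible $u$ is an \emph{obstacle solution} in $D\cap O$ if the left side of \eqref{weak} is at most $\int_{\partial D}\varphi$ for every admissible $\varphi$ vanishing outside a compact subset of $O$; see \cite[Summary 1.5(ii)]{Xu}. For solitons we take $O=\R^{n+1}\setminus\{0\}$. Both notions are invariant under dilations and addition of constants.

We use three known facts.
\begin{itemize}
\item[(F1)] A locally uniform limit of weak solutions with locally uniform Lipschitz bounds is a weak solution \cite[Theorem 2.1]{HI}.
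\item[(F2)] The maximal solution in Theorem \ref{thm:asy}(a) is a nonnegative weak solution in $D\setminus\overline{E_0}$. It is the decreasing limit of obstacle solutions $u_i$ in $D_i\setminus\overline{E_0}$, where the smooth domains $D_i\Subset D$ exhaust $D$ \cite[Theorems 1.7, 1.8 and their proofs]{Xu}.
\item[(F3)] Let $u$ be a weak solution in $Q\cap O$, bounded below, where $0\notin O$. Let $E_t=\{u<t\}$ and $G\subset Q\setminus E_t$, with $G\Subset K\Subset O$ and $K$ open. Then $P(E_t;K)+\int_G|\nabla u|\le P(E_t\cup G;K)$. This is the automatic subsolution property of \cite[Section 3]{Xu}. It follows by comparing $E_t$ with $E_t\cup(G\cap\{d>\delta\})$ and letting $\delta\to0$.
\end{itemize}

All our comparison arguments come from one inequality. Let $G\subset D$ be open. Let $z$ be one of the functions $\max(u-\psi,0)$ and $\min(u-\psi,0)$ in $G$. We assume that $z=0$ on $D\cap\partial G$, and extend $z$ by zero.

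\begin{Lem}\label{lem:basic}
Let $\eta\ge0$ be locally Lipschitz. Assume one of the following.
\begin{itemize}
\item[(1)] $u$ is a weak solution, $\eta z$ has compact support in $D$, and $\psi$ is smooth with $\nabla\psi\ne0$ near $\overline G\cap D$.
\item[(2)] $u$ is an obstacle solution, $z\le0$, $\eta z$ vanishes outside a compact subset of $O$, and $\psi$ is smooth with $\nabla\psi\ne0$ near $\overline G\cap O$.
\end{itemize}
Put $W=|\nabla\psi|$ and $\nu=\nabla\psi/W$. There is a measurable unit vector field $\nu_u$ such that, with $Y=(1-e^{-z})\nu_u-z\nu$,
\begin{equation}\label{basic}
\int_{\{z\neq0\}}e^{-\psi}\Big\{\eta\big[W(1-\nu_u\cdot\nu)-z\,\N[\psi]\big]+Y\cdot\nabla\eta\Big\}\le0 .
\end{equation}
\end{Lem}

\begin{proof}
Let $\varphi=\eta e^{-\psi}(1-e^{-z})$, which equals $\eta(e^{-\psi}-e^{-u})$ where $z\ne0$. Test with $t\varphi$, divide by $t$ and let $t\downarrow0$. This gives
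$$
\int_D\big(\varphi|\nabla u|+\nu_u\cdot\nabla\varphi\big)\le\int_{\partial D}\varphi .
$$
Here $\nu_u=\nabla u/|\nabla u|$ where $\nabla u\ne0$, and elsewhere $\nu_u$ is a unit vector with $\nu_u\cdot\nabla\varphi=-|\nabla\varphi|$. On $\{z\ne0\}$ we have
\begin{align*}
\varphi|\nabla u|+\nu_u\cdot\nabla\varphi&=e^{-\psi}\big[\eta(|\nabla u|-W\nu_u\cdot\nu)+(1-e^{-z})\nu_u\cdot\nabla\eta\big],\\
\dv(\eta e^{-\psi}z\nu)&=e^{-\psi}\big[\eta z\N[\psi]+\eta(|\nabla u|\nu_u\cdot\nu-W)+z\nu\cdot\nabla\eta\big].
\end{align*}
Subtract, integrate, and discard the nonnegative term $\eta e^{-\psi}|\nabla u|(1-\nu_u\cdot\nu)$. The boundary term is $\int_{\partial D}\eta e^{-\psi}(1-e^{-z}-z\,\nu\cdot\mu)$. It vanishes in case (1). It is nonpositive in case (2), since $1-e^{-z}\le z\le0$.
\end{proof}

Taking $\eta=1$ gives the comparison principle: $z\equiv0$ if $z\ge0$ and $\N[\psi]<0$, or if $z\le0$ and $\N[\psi]>0$. In particular, a weak solution satisfies $\N[u]=0$ in the viscosity sense, for test functions with nonzero gradient. We also note that
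\begin{equation}\label{repar}
\N[h(\psi)]=\N[\psi]+(1-h'(\psi))|\nabla\psi|\qquad\text{if }h'>0 .
\end{equation}

The gradient bound in the next lemma is due to Huisken and Ilmanen \cite{HI} for the solutions they construct; for local regularity see also \cite{CL}. We include a proof for all weak solutions, by the weak Bernstein method of Barles \cite{Bar}.

\begin{Lem}\label{lem:int}
Let $u$ be a weak solution in $B_\rho(y)$. Then $|\nabla u|\le C(n)/\rho$ in $B_{\rho/2}(y)$, and
\begin{equation}\label{sphere}
\sup_{B_\rho(y)}u\le\sup_{B_{\rho'}(y)}u+n\log(\rho/\rho')\qquad(0<\rho'<\rho).
\end{equation}
\end{Lem}

\begin{proof}
For \eqref{sphere}, compare $u$ on an annulus with $h(n\log|x-y|)$. Here $h'>1$, $h'$ is close to $1$ except near the outer sphere, and $h$ is large there.

For the gradient bound we may suppose that $u$ is a weak solution in $B_3$. Let $\phi(x)=(1-|x|^2)^{-2}$, so that $|\nabla\phi|\le4\phi^{3/2}$ and $|\nabla^2\phi|\le C\phi^2$. Let $m(h)=h+Kh^2$ and $\Theta(x,y)=L\phi(x)m(|x-y|)$ with $L\ge1$. It suffices to show that $u(x)-u(y)\le\Theta(x,y)$ on $B_1\times\overline{B_2}$ for some $L=L(n)$ and some $K$, which may depend on $u$.

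Suppose that $u(x)-u(y)-\Theta$ has a positive maximum at $(x,y)$. Put
$$
h=|x-y|>0,\quad e=\frac{x-y}{h},\quad a=L\phi\, m'(h)\ge L\phi,\quad \varepsilon=h\phi^{1/2}.
$$
Since $\varepsilon^2\le\osc_{B_2}u/K$, we can make $\varepsilon$ as small as we wish by taking $K$ large. In particular $y\in B_2$. The vectors $p_x=\nabla_x\Theta$ and $p_y=-\nabla_y\Theta=ae$ satisfy $|p_x-p_y|\le4\varepsilon a$.

Let $(\zeta_i)$ be an orthonormal basis of $p_y^\perp$. Rotate it by an angle $O(\varepsilon)$ to a basis of $p_x^\perp$, and multiply by $1+5\varepsilon$ to obtain vectors $\xi_i$ with $|\xi_i-\zeta_i|\le C\varepsilon$. The theorem on sums \cite[Theorem 3.2]{CIL} and the viscosity inequalities give
$$
(1+5\varepsilon)^2|p_x|^2-|p_y|^2\le\sum_i\nabla^2\Theta\big[(\xi_i,\zeta_i),(\xi_i,\zeta_i)\big].
$$
The left side is at least $\varepsilon a^2$. Since $m\le hm'$ and $m''\le m'/h$, the right side is at most
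$$
Ca\big(h\phi+\phi^{1/2}\varepsilon+\varepsilon^2/h\big)=3Ca\varepsilon\phi^{1/2}.
$$
Hence $L\phi\le a\le3C\phi^{1/2}$, where $C=C(n)$. This is false for $L>3C$.
\end{proof}

\subsection{Existence and nonexistence of solitons}

We regard $\lambda$ in \eqref{cap} as an unknown, and then look for a value of $k$ at which it vanishes. Porretta and V\'eron \cite{PV} used an ergodic constant in a similar way to find separable $p$-harmonic functions in cones.

\begin{Lem}\label{lem:cap}
For $k\ne0$ and $0\le\beta<1$, problem \eqref{cap} has a unique solution $(f,\lambda)$ with $f\in C^\infty(\overline\Omega)$, up to a constant added to $f$. The function $\lambda(k,\beta)$ is continuous, is nondecreasing in $\beta$, and satisfies
\begin{equation}\label{lam}
n\operatorname{sgn}k-|k|\le\lambda\le n\mathbf 1_{\{k>0\}}-|k|+|\partial\Omega|/|\Omega| .
\end{equation}
\end{Lem}

\begin{proof}
Let $(f_1,\lambda_1)$ and $(f_2,\lambda_2)$ be solutions for the same $k$ and for $\beta_1<\beta_2$. The quotient $Df\cdot\mu/V$ is strictly increasing in the normal derivative, so $f_1-f_2$ has no maximum on $\partial\Omega$. At an interior maximum we obtain $\lambda_1\le\lambda_2$. If $\beta_1=\beta_2$, the strong maximum principle and the Hopf lemma show that $\lambda_1=\lambda_2$ and that $f_1-f_2$ is constant.

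For $\beta=0$ the solution is $f=0$, $\lambda=n\operatorname{sgn}k-|k|$. This gives the lower bound in \eqref{lam}. The upper bound follows by integrating the equation and using $V\ge|k|$.

For existence we use the continuity method in $\beta$, with the normalization $\int_\Omega f=0$. The linearization in $f$ is an elliptic oblique derivative problem without zeroth order terms. Hence the linearization in $(f,\lambda)$ has index zero, and it is injective by the strong maximum principle and the Hopf lemma. This gives openness, and continuity in $(k,\beta)$.

By \eqref{lam} and Theorem \ref{thm:est}, $V\le C/(1-\beta)$. For $\beta$ bounded away from $1$ the problem is therefore a uniformly elliptic conormal problem. We obtain a $C^{1,\alpha}(\overline\Omega)$ bound from \cite[Theorem 2]{Lie}, and higher bounds from Schauder theory \cite[Section 17.9]{GT}. This gives closedness.
\end{proof}

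We call a soliton $U=k\log r+f$ \emph{regular} if it has the following two properties.
\begin{itemize}
\item[(R1)] $f\in C^\infty(\Omega)\cap C^{1/2}(\overline\Omega)$, and $V\to\infty$, $q\to1$ uniformly as $d\to0$.
\item[(R2)] For each $\varepsilon>0$ there is $\Psi_\varepsilon=k_\varepsilon\log r+f_\varepsilon$, with $f_\varepsilon\in C^\infty(\Sn)$ and $kk_\varepsilon>0$, such that $|k_\varepsilon-k|+\max_{\overline\Omega}|f_\varepsilon-f|\le\varepsilon$ and $\N[\Psi_\varepsilon]>0$ in a conical neighborhood of $\overline Q\setminus\{0\}$.
\end{itemize}

\begin{Thm}\label{thm:exist}
$Q$ has a regular expanding soliton. Moreover, $Q$ has a regular shrinking soliton or contains an inward minimizing cone. The exponents satisfy the bounds in Theorem \ref{thm:sol}.
\end{Thm}

\begin{proof}
{\it Step 1. Passage to $\beta=1$.} Suppose that $\lambda(k_j,\beta_j)=0$, $\beta_j\to1$ and $k_j\to k\ne0$. Normalize $\min f_j=0$ and put $U_j=k_j\log r+f_j$. By \eqref{est}, the $f_j$ are bounded in $C^{1/2}(\overline\Omega)$. By interior elliptic estimates, a subsequence converges uniformly on $\overline\Omega$, and smoothly in $\Omega$, to a function $f$. The function $U=k\log r+f$ satisfies $\N[U]=0$.

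Theorem \ref{thm:est} gives $V(1-q)\le C$, $V\le Cd^{-1/2}$, and $V\to\infty$ as $d\to0$. Hence (R1) holds, $U$ is admissible, and $\nu=\nabla U/|\nabla U|$ tends to $\mu$ at the boundary. For test functions $\varphi$,
$$
\int_Q\big(|\nabla U|-|\nabla(U-\varphi)|+\varphi|\nabla U|\big)\le\int_Q\dv(\varphi\nu)=\int_{\partial Q}\varphi .
$$
So $U$ is a soliton. For (R2), extend $f_j$ smoothly to $\Sn$ and take $\Psi_\varepsilon=(1-1/j)U_j$ with $j$ large, using \eqref{repar}.

\smallskip
{\it Step 2. Choice of the exponent.} By \eqref{lam}, for every $\beta$ the function $\lambda(\cdot,\beta)$ has a zero in $[n,n+|\partial\Omega|/|\Omega|]$. Step 1 gives the expanding soliton.

Suppose that $\lambda(k_1,\beta_1)>0$ for some $k_1<0$ and $\beta_1<1$. By monotonicity and \eqref{lam}, for every $\beta\ge\beta_1$ there is a zero in $[-|\partial\Omega|/|\Omega|,k_1]$. Step 1 gives a shrinking soliton.

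\smallskip
{\it Step 3. The remaining case.} Now $\lambda(k,\beta)\le0$ for all $k<0$ and $\beta<1$. Take $k_j=-1/j$, $\beta_j=1-1/j$, and $\min f_j=0$. The constants $\lambda_j$ are bounded, and the constant in \eqref{est} does not depend on $k$. So along a subsequence $f_j\to f$ uniformly on $\overline\Omega$, with $\min f=0$.

Fix $t\in(0,1]$. Let $p_j=(t-U_j)_+$ in $Q$ and $p_j=0$ outside $Q$. Let $0\le\zeta\in C_c^\infty(\R^{n+1}\setminus\{0\})$. Multiplying $\N[U_j]\le0$ by $\zeta(e^{p_j}-1)$ and integrating by parts gives
$$
\beta_j\int_{\partial Q}\zeta(e^{p_j}-1)+\int_Q\zeta|\nabla p_j|\le\int_Q(e^{p_j}-1)|\nabla\zeta| .
$$
The left side is at least $\beta_j\int\zeta\,|Dp_j|$, where $|Dp_j|$ is the total variation measure in $\R^{n+1}\setminus\{0\}$. By lower semicontinuity, $p=(t-f)_+\mathbf 1_Q$ satisfies
\begin{equation}\label{p}
\int\zeta\,|Dp|\le\int(e^p-1)|\nabla\zeta| .
\end{equation}

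The function $p$ is homogeneous of degree zero and $p\not\equiv0$. A radial $\zeta$ therefore gives $\int_{\Sn}|Dp|\le C(n)\int_{\Sn}p$. Let $\alpha=|\{p>0\}\cap\Sn|$. If $\alpha\le|\Sn|/2$, the coarea formula and the isoperimetric inequality give $\int_{\Sn}|Dp|\ge c(n)\alpha^{-1/n}\int_{\Sn}p$. Thus $\alpha$ has a positive lower bound independent of $t$, and the cone $E=Q\cap\{f=0\}$ has positive measure. Dividing \eqref{p} by $t$ and letting $t\to0$, we obtain
\begin{equation}\label{E}
\int\zeta\,|D\mathbf 1_E|\le\int_E|\nabla\zeta| .
\end{equation}
A cutoff at the origin on the scale $\rho$ costs $O(\rho^n)$. So \eqref{E} holds for all $0\le\zeta\in C_c^\infty(\R^{n+1})$.

Let $F\subset E$ have locally finite perimeter, with $E\setminus F\Subset B$. Let $0\le\theta\in C_c^\infty(B)$ equal $1$ near $\overline{E\setminus F}$. Insert $\zeta=\theta(1-\mathbf 1_F*\varrho_\varepsilon)$ in \eqref{E}, where $\varrho_\varepsilon$ is a radial mollifier, and let $\varepsilon\to0$. Denoting Lebesgue densities by a star, we get
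$$
\int_{\partial^*E}\theta\,(1-\mathbf 1_F^*)\,d\cH^n\le\int_{\partial^*F}\theta\,\mathbf 1_E^*\,d\cH^n .
$$
On $\partial^*E\cap\partial^*F$ both densities equal $1/2$, and these parts cancel. What remains is $\cH^n(\partial^*E\setminus\partial^*F)\le\cH^n(\partial^*F\setminus\partial^*E)$. Hence $E$ is inward minimizing.
\end{proof}

\begin{Lem}\label{lem:bounded}
If $Q$ contains an inward minimizing cone $E$, then every weak solution in $Q\cap B_R$ that is bounded below is bounded near the vertex. In particular, $Q$ has no shrinking soliton.
\end{Lem}

\begin{proof}
We may take $R=2$. By \eqref{sphere} and the interior ball condition, there is $t$ with $u<t$ in $Q\cap\{1/2\le r\le3/2\}$. For small $\rho$ let $E'=E\setminus B_\rho$ and $G=(E'\cap B_1)\setminus E_t$. Apply (F3) in $K=\{\rho/2<r<1\}$ and use the submodularity of perimeter. Since $E'$ does not meet $B_\rho$, this gives
$$
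P(E'\cap E_t;B_1)+\int_G|\nabla u|\le P(E';B_1)\le P(E;B_1)+C\rho^n .
$$
The set $E'\cap E_t$ agrees with $E$ near $\partial B_1$, so $P(E;B_1)\le P(E'\cap E_t;B_1)$. Letting $\rho\to0$, we find $\nabla u=0$ a.e.\ in $E\cap B_1\cap\{u\ge t\}$. Hence $u\le t$ for $r\le1$ along almost every ray in $E$. One such ray and the two estimates of Lemma \ref{lem:int} bound $u$ above near the vertex.

A shrinking soliton is bounded below in $Q\cap B_2$ and unbounded above, so it cannot exist.
\end{proof}

\subsection{Solutions converge to regular solitons}

In this subsection $U=s+f$ is a regular soliton, and $f$ is extended continuously to $\Sn$. We write
$$
W=|\nabla U|=V/r,\qquad \nu=\nabla U/W,\qquad \Sigma_\sigma=\{s=\sigma\}.
$$
The first lemma replaces the Hopf lemma, which is unavailable because the linearized equation degenerates on $\partial Q$.

\begin{Lem}\label{lem:upper}
Let $u$ be a weak solution in $Q\cap\{s>s_0\}$, where $s_0\ge-\infty$, and let $w=u-U$.
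\begin{itemize}
\item[(i)] The function $\sigma\mapsto\sup_{Q\cap\Sigma_\sigma}w$ is finite and nonincreasing.
\item[(ii)] There is $d_0=d_0(U)>0$ such that, if $s_0=-\infty$ and $w$ is bounded, then
$$
\sup_{\{U<t\}}w=\sup_{\{U<t,\ d\ge d_0\}}w\qquad\text{for all }t .
$$
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{sphere}, $w$ is bounded above on compact ranges of $s$. We apply Lemma \ref{lem:basic}(1) with $\psi=U+c$ and $z\ge0$. Put $\Gamma=z+e^{-z}-1$. Then
$$
Y=(1-e^{-z})(\nu_u-\nu)-\Gamma\nu,\qquad (1-e^{-z})^2\le2\Gamma .
$$
We use three kinds of weights. For a positive function $\eta_0$, Young's inequality gives
\begin{equation}\label{young}
\eta_0W(1-\nu_u\cdot\nu)+Y\cdot\nabla\eta_0\ge\Gamma\Big(-\nu\cdot\nabla\eta_0-\frac{|\nabla\eta_0|^2}{\eta_0W}\Big).
\end{equation}
For a nonincreasing function $\theta$ we have $Y\cdot\nabla\theta(U)\ge|\theta'(U)|W\Gamma$. For $\eta_\delta=\min\{1,(d/\delta-1)_+\}$ we have $Y\cdot\nabla\eta_\delta\ge-z(1-q)|\nabla\eta_\delta|$. By (R1), the integral of the last expression over a compact range of $s$ tends to zero with $\delta$.

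(i) Let $c=\sup_{Q\cap\Sigma_\sigma}w$, $G=Q\cap\{s>\sigma\}$ and $\eta=(t-U)_+\eta_\delta$. Letting $\delta\to0$ in \eqref{basic}, we get $\int_{\{U<t\}}e^{-U}W\Gamma\le0$. Since $t$ is arbitrary, $z=0$.

(ii) Let $\Lambda=2+n/|k|$ and $\eta_0=e^{d+\Lambda s}$. In the collar,
$$
-\nu\cdot\nabla\eta_0-\frac{|\nabla\eta_0|^2}{\eta_0W}=\frac{\eta_0}{r}\Big(q-\frac{1+\Lambda k^2+\Lambda^2k^2}{V}\Big).
$$
By (R1), this is at least $\eta_0/(2r)$ in $\{d\le d_0\}$ for some $d_0>0$. Let $c$ be the right side of the asserted identity, and let $G=Q$. Then $z=0$ in $\{U<t,\ d\ge d_0\}$. Take
$$
\eta=\eta_0\,\theta(U)\,\eta_\delta\,\min\{1,(s+T+1)_+\},\qquad \theta(\tau)=\min\{1,(t-\tau)_+\}.
$$
As $Y$ is bounded, the derivative of the last factor contributes at most $Ce^{-(\Lambda-1+n/k)T}\le Ce^{-T}$ to \eqref{basic}. Letting $\delta\to0$ and then $T\to\infty$, we obtain $\int_Q e^{-U}\theta(U)\eta_0\Gamma/r\le0$. So $z=0$ in $\{U<t\}$.
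\end{proof}

\begin{Lem}\label{lem:smp}
Let $u$ be a weak solution in $Q$ with $u\le U+b$, and with equality at $x_*\in Q$. Then $u=U+b$ in $\{U<U(x_*)\}$.
\end{Lem}

\begin{proof}
The linearization of $\N$ at $U$ is
$$
Lh=\dv\big(W^{-1}(\nabla h-(\nu\cdot\nabla h)\nu)\big)-\nu\cdot\nabla h .
$$
In the coordinates $(t,\omega)=(U,x/|x|)$ it has the form $a^{ij}h_{ij}+b^ih_i-Wh_t$, with $(a^{ij})>0$.

Suppose that $u<U+b$ at a point $y$ with $t_1:=U(y)<t_2:=U(x_*)$. Choose a smooth domain $\Omega'\Subset\Omega$ containing the directions of $y$ and $x_*$. Solve $Lh=0$ in $(t_1,\infty)\times\Omega'$ with zero lateral values. As initial value take a nonzero, nonnegative smooth bump near $y$, supported where $u<U+b$. Then $h(x_*)>0$.

For small $\vartheta>0$, the function $\tilde h=h-\vartheta/(t_2+1-t)$ is positive at $x_*$. The set $G=\{\tilde h>0,\ t_1<t<t_2+1\}$ is precompact in $Q$, and $L\tilde h>0$ on $\overline G$. On $\partial G$, either $\tilde h=0$ or the point lies in the support of the bump. For small $\varepsilon$, therefore, $\psi=U+b-\varepsilon\tilde h$ satisfies $\N[\psi]<0$ on $\overline G$ and $u\le\psi$ on $\partial G$. Comparison gives $u(x_*)<U(x_*)+b$, a contradiction.
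\end{proof}

From now on $D$ and $u$ are as in Theorem \ref{thm:asy}. Then $u$ has the following property.
\begin{itemize}
\item[(M)] Let $G\subset D\cap\{s>\sigma\}$ be open, where $\sigma$ is large. Let $\psi$ be bounded in $G$, and smooth near $\overline G\setminus\{0\}$ with $\nabla\psi\ne0$ and $\N[\psi]>0$. If $\psi\le u$ on $D\cap\partial G$, then $\psi\le u$ in $G$.
\end{itemize}
In case (a), apply Lemma \ref{lem:basic}(2) to the functions $u_i\ge u$ of (F2), and let $i\to\infty$. In case (b) with $k>0$ the lemma applies directly, because $z$ vanishes near infinity. In case (b) with $k<0$, the function $z$ is bounded. We take for $\eta$ a cutoff at the origin on the scale $\rho$, which contributes $O(\rho^n)$ to \eqref{basic}.

We use (M) with two barriers. The first is $h(\Psi_\varepsilon+c)$, where $0<h'\le1$, $h$ is bounded above, and $h(\tau)=\tau$ for $\tau\le T$. By \eqref{repar}, and letting $T\to\infty$, we find that
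\begin{equation}\label{mono}
\sigma\mapsto\inf_{D\cap\Sigma_\sigma}(u-\Psi_\varepsilon)\quad\text{is nondecreasing for }\sigma\ge\sigma_\varepsilon .
\end{equation}
If $D=Q$ for large $s$, then $\sigma_\varepsilon$ can be chosen independently of $\varepsilon$.

The second barrier is local. Let $F$ be smooth on a closed annulus about the origin, with $\partial_rF\ne0$. Then for all large $K$,
\begin{equation}\label{barrier}
\N[F+Kd^2]>0\quad\text{in the part of the annulus where }|d|\le1/K .
\end{equation}
Indeed, the gradient of $F+Kd^2$ is bounded there independently of $K$, and its radial component is $\partial_rF$. Since $\nabla d\perp\partial_r$, the component of $\nabla d$ tangent to the level sets has length at least $c>0$. The Hessian is $2K\nabla d\otimes\nabla d+O(1)$. Hence $\N[F+Kd^2]\ge cK-C$.

\begin{Lem}\label{lem:harnack}
Fix $x_0\in\Omega$. Let $c(\sigma)=u(e^{\sigma/k}x_0)$ and $m(\sigma)=\inf_{D\cap\Sigma_\sigma}u$. Then $c-m$ is bounded for large $\sigma$.
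\end{Lem}

\begin{proof}
Throughout, $\sigma$ is large. By Lemma \ref{lem:int}, $c$ has a Lipschitz constant $\Lambda$. By \eqref{mono} with one fixed $\varepsilon$, there is $L>0$ such that $m(\sigma+L)\ge m(\sigma)+1$. Choose a smooth $\chi$ with
$$
\chi'>0,\qquad \chi(-1)=-\Lambda-2,\qquad \chi(0)=\tfrac14,\qquad \chi(L)=\tfrac12 .
$$
By \eqref{barrier} and scaling, there is $K\ge2$, independent of $\sigma$, such that $\psi=m(\sigma)+\chi(s-\sigma)+Kd^2$ may be used in (M) on
$$
G=D\cap\{d<1/K,\ \sigma-1<s<\sigma+L\}.
$$
By Lemma \ref{lem:int}, $u\ge c(\sigma)-C_1$ on $\{d\ge1/K,\ \sigma-1\le s\le\sigma+L\}$.

Suppose that $c(\sigma)-m(\sigma)\ge C_1+1$ and $m(\sigma-1)\ge m(\sigma)-\Lambda-1$. Then $\psi\le u$ on $D\cap\partial G$. Hence $u\ge m(\sigma)+1/4$ on all of $D\cap\Sigma_\sigma$, which is absurd. It follows that
$$
(c-m)(\sigma)\le\max\{C_1+1,\ (c-m)(\sigma-1)-1\}.
$$
Since $c-m$ is locally bounded, it is bounded.
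\end{proof}

\begin{Thm}\label{thm:conv}
Statements {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:asy} hold if $U$ is regular.
\end{Thm}

\begin{proof}
{\it Step 1. The limit stays at bounded distance from $U$.} Let $\sigma_j\to+\infty$, and put
$$
u_j(x)=u(e^{\sigma_j/k}x)-c(\sigma_j)\quad\text{in }D_j=e^{-\sigma_j/k}D .
$$
By Lemma \ref{lem:int} and (F1), a subsequence converges locally uniformly to a weak solution $U+w$ in $Q$. Define
$$
a(\sigma)=\liminf_{j\to\infty}\ \inf_{D_j\cap\Sigma_\sigma}(u_j-U),\qquad b(\sigma)=\sup_{Q\cap\Sigma_\sigma}w .
$$
Then $a(\sigma)\le w\le b(\sigma)$ on $Q\cap\Sigma_\sigma$. The function $b$ is nonincreasing by Lemma \ref{lem:upper}(i). The function $a$ is nondecreasing: use \eqref{mono}, let $j\to\infty$, and then let $\varepsilon\to0$.

By Lemmas \ref{lem:harnack} and \ref{lem:int}, both $a(\sigma)$ and $b(\sigma)$ are within a fixed constant of $w(e^{\sigma/k}x_0)$. So $b-a$ is bounded. By their monotonicity, $a$ and $b$ are both bounded. Put $\bar b=\sup_Qw=\lim_{\sigma\to-\infty}b(\sigma)$.

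\smallskip
{\it Step 2. In the remote past, $w$ is close to $\bar b$.} By Lemma \ref{lem:upper}(ii), there are points $x_l$ with $d(x_l)\ge d_0$, $s(x_l)\to-\infty$ and $w(x_l)\to\bar b$. Along a subsequence, $x_l/|x_l|\to x_*\in\Omega$ and $w(|x_l|\,\cdot)\to w'$ locally uniformly in $Q$. The function $U+w'$ is a weak solution, and $w'\le\bar b=w'(x_*)$. By Lemma \ref{lem:smp}, $w'=\bar b$ in $\{U<U(x_*)\}$.

Consequently, for any $R,K,\varepsilon>0$ there are arbitrarily negative $\sigma$ such that
\begin{equation}\label{window}
w\ge\bar b-\varepsilon/2\quad\text{on }\{d\ge1/K,\ |s-\sigma|\le R\}.
\end{equation}

\smallskip
{\it Step 3. The bound extends to the boundary.} Choose $M>0$ with $a>\bar b-M$ everywhere, and put $R=M+1$. Choose a smooth $\chi$ with
$$
\chi'>0,\qquad \chi(\tau)\le\tau,\qquad \chi(0)=0,\qquad \chi(\pm R)\le\pm R-M .
$$
Given $\varepsilon>0$, take $\tilde f\in C^\infty(\Sn)$ with $|\tilde f-f|\le\varepsilon$. By \eqref{barrier}, there is $K\ge1/\varepsilon$, independent of $\sigma$, such that
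$$
\psi=\sigma+\chi(s-\sigma)+\tilde f+\bar b-3\varepsilon+Kd^2
$$
satisfies $\N[\psi]>0$ on $\{|d|\le1/K,\ |s-\sigma|\le R\}$. On this set $\psi\le U+\bar b-\varepsilon$. On its two ends $\psi\le U+\bar b-M$, and on $\Sigma_\sigma$ we have $\psi\ge U+\bar b-4\varepsilon$.

Take $\sigma$ as in \eqref{window}. For large $j$, property (M) applies to $u_j$ and $\psi$ in $D_j\cap\{d<1/K,\ |s-\sigma|<R\}$. Together with \eqref{window}, it gives $a(\sigma)\ge\bar b-4\varepsilon$. Now $\sigma$ can be arbitrarily negative, $a$ is nondecreasing, and $\varepsilon$ is arbitrary. Hence $a\equiv\bar b$ and $w\equiv\bar b$.

Since $u_j(x_0)=0$, we have $\bar b=-U(x_0)$. The limit does not depend on the subsequence, which proves the convergence in (i). In particular $c(\sigma+1)-c(\sigma)\to1$, so $c(\sigma)/\sigma\to1$.

\smallskip
{\it Step 4. Exact cones.} Let $D=Q$ for large $s$. For each small $\rho$, the set $Q\cap\Sigma_0$ is covered by balls $B_\rho(y)\subset Q$. Apply \eqref{sphere} to $u_j$ in these balls. Let $j\to\infty$, then $\rho'\to\rho$, and then $\rho\to0$, using the uniform continuity of $f$. We obtain
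$$
\limsup_{j\to\infty}\ \sup_{Q\cap\Sigma_0}(u_j-U)\le\bar b=a(0).
$$
Thus the oscillation of $u-U$ on $Q\cap\Sigma_\sigma$ tends to zero as $\sigma\to+\infty$. Its supremum there is nonincreasing by Lemma \ref{lem:upper}(i). Its infimum is nondecreasing, by letting $\varepsilon\to0$ in \eqref{mono}. So both converge to the same finite limit, which proves (ii).
\end{proof}

\subsection{Proof of Theorems \ref{thm:sol} and \ref{thm:asy}}

Theorem \ref{thm:exist} and Lemma \ref{lem:bounded} give the existence statements and the criterion in Theorem \ref{thm:sol}. They also show that if $Q$ has a soliton $U'=k'\log r+f'$, then it has a regular soliton $U$ with $kk'>0$.

The function $f'$ is bounded, so $U'$ satisfies hypothesis (b) with $D=Q$. By Theorem \ref{thm:conv}, $(k'-k)\log r+f'-f$ converges to a constant as $s\to+\infty$. Hence $k'=k$ and $f'-f$ is constant. This proves Theorem \ref{thm:sol}, and shows that every soliton is regular. Theorem \ref{thm:asy} now follows from Theorem \ref{thm:conv}, the criterion, and Lemma \ref{lem:bounded}. \qed

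\section{A priori Bounds}

In this section we prove Theorem \ref{thm:est}. Let $f$ solve \eqref{cap}. We work in Euclidean coordinates, sum over repeated indices, and write
$$
U=k\log r+f,\quad W=|\nabla U|=\frac Vr,\quad \nu=\frac{\nabla U}{W},\quad \Pi=I-\nu\otimes\nu,\quad A=\frac{\Pi\,\nabla^2U\,\Pi}{W}.
$$
Thus $A$ is the second fundamental form of the level sets, $q=\nu\cdot\mu$, $\mu=-r\nabla d$, and $\nu\cdot\partial_r=k/V$. Our auxiliary functions are homogeneous of degree zero, so we evaluate them at points with $r=1$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega$ and $\lambda_0$.

\subsection{A differential identity}

The equation reads $\Pi^{ij}U_{ij}=W^2+\lambda W/r$, that is, $\tr A=W+\lambda/r$. Its linearization is
$$
\cL=\Pi^{ij}\partial_{ij}+B\cdot\nabla,\qquad B=-\frac{2\,\Pi\nabla W}{W}-\Big(2W+\frac\lambda r\Big)\nu .
$$
Differentiating the equation, and using $W_{ij}=\nu_lU_{lij}+\Pi^{lm}U_{li}U_{mj}/W$, we get
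$$
\cL U_l=\lambda W\partial_l(r^{-1}),\qquad \cL W=W|A|^2+\lambda W\nu\cdot\nabla(r^{-1}).
$$
Let $g$ be a function, $Z$ a vector field, and $\Phi=gW-Z\cdot\nabla U$. Since $\Pi^{ij}U_{lj}=WA_{il}+(\Pi\nabla W)_i\nu_l$, all terms of $\cL\Phi$ containing $\Pi\nabla W$ cancel. We obtain
\begin{equation}\label{id}
\begin{split}
\frac{\cL\Phi}{W}={}&g|A|^2+\Pi^{ij}g_{ij}-\nu_l\Pi^{ij}Z^l_{ij}-2A_{il}Z^l_i\\
&-\Big(2W+\frac\lambda r\Big)\big(\nu\cdot\nabla g-\nu_i\nu_lZ^l_i\big)+\lambda(g\nu-Z)\cdot\nabla(r^{-1}).
\end{split}
\end{equation}
At $r=1$ we have $V=W\le\sqrt n|A|+\lambda_0$. So at a point where $g$ has a positive lower bound and $g,Z$ have bounded derivatives up to order two,
\begin{equation}\label{coer}
\cL\Phi\ge W\big(c|A|^2-C\big),\qquad \cL\Phi\ge W\big(cV^2-C\big),
\end{equation}
with constants depending also on these bounds. In particular, $V\le C$ if such a point is an interior maximum of $\Phi$.

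\subsection{The bound for $V(1-\beta q)$}

Take $g=re^{\alpha d}$ and $Z=\beta g\mu$, with $\alpha$ to be chosen. Then
$$
\Phi=e^{\alpha d}V(1-\beta q)=re^{\alpha d}\,w,\qquad w:=W-\beta\mu\cdot\nabla U>0 .
$$
We show that $\Phi$ has no maximum on the boundary. At a boundary point $x$ with $|x|=1$, put
$$
\tau=\nu-\beta\mu,\qquad \gamma=\mu-\beta\nu .
$$
Then $\tau$ is tangent to $\partial Q$, and
$$
|\tau|^2=\gamma\cdot\mu=1-\beta^2,\qquad \tau+\beta\gamma=(1-\beta^2)\nu,\qquad w=(1-\beta^2)W .
$$
Differentiating the boundary condition $\mu\cdot\nabla U=\beta W$ along $\tau$ gives $\nabla^2U(\tau,\gamma)=-W\nu\cdot\nabla_\tau\mu$. Hence
$$
\nabla_\gamma w=\nabla^2U(\gamma,\tau)-\beta W\nu\cdot\nabla_\gamma\mu=-w\,\nu\cdot\nabla_\nu\mu .
$$
In the collar, $\mu$ is a unit field whose integral curves on $\Sn$ are great circles. So $\nabla_\mu\mu=-x$, and $\nu\cdot\nabla_\nu\mu=\tau\cdot\nabla_\tau\mu-\beta\nu\cdot x$. Also $\nabla_\gamma\log r=-\beta\nu\cdot x$ and $\nabla_\gamma d=-(1-\beta^2)$. Adding these terms, we find
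$$
\nabla_\gamma\log\Phi=-\tau\cdot\nabla_\tau\mu-\alpha(1-\beta^2)\le(C-\alpha)(1-\beta^2).
$$
Fix $\alpha=C+1$, which is independent of $\beta$. Since $\gamma$ points outward, the maximum of $\Phi$ is attained in the interior. There $V\le C$ by \eqref{coer}. This proves the first bound in \eqref{est}. Considering $q\ge0$ and $q<0$ separately, we deduce
\begin{equation}\label{angle}
V(1-q)\le C_1,\qquad V(1-\beta)\le C_1 ,
\end{equation}
for some $C_1=C_1(\Omega,\lambda_0)$.

\subsection{The bound for $V\sqrt d$}

Take $g=r\sqrt d$ and $Z=0$. Then $\Phi=V\sqrt d$ vanishes on the boundary, so it has an interior maximum. If $d\ge d_*$ at that point, then \eqref{coer} applies.

Otherwise we may assume that $V\ge2C_1+\lambda_0$ there, and then $q\ge1/2$. By \eqref{angle}, $|\Pi\nabla d|^2=1-q^2\le2C_1/V$. As $d\le1/8$, we have
\begin{align*}
\Pi^{ij}g_{ij}&\ge-\frac{C}{Vd^{3/2}}-\frac{C}{\sqrt d},\\
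-\nu\cdot\nabla g&=\frac{q}{2\sqrt d}-\sqrt d\,\nu\cdot\partial_r\ge\frac1{8\sqrt d}.
\end{align*}
Now \eqref{id} gives
$$
0\ge\frac{V}{8\sqrt d}-\frac{C}{Vd^{3/2}}-\frac{C}{\sqrt d}.
$$
Thus $V^2d\le C$ at the maximum. This proves the second bound in \eqref{est}.

\subsection{The lower bound near the boundary}

Here the constants may also depend on $L$ and $k_0$. Take $g=r/2$ and $Z=r\mu$. Then $\Phi=V(\frac12-q)$, and $\Phi\le C_1$ by \eqref{angle}. On the boundary,
$$
q=\beta,\qquad \frac{k^2}{V^2}=(\nu\cdot\partial_r)^2\le1-\beta^2 .
$$
Hence $\Phi\le-L-1$ on the boundary if $|k|\ge k_0$ and $\beta$ is close enough to $1$. Put
$$
h(d)=-L-1+\frac1K\log\Big(1+\frac d\delta\Big),\qquad\text{so that}\quad h''=-Kh'^2 .
$$
Here $K\ge1$ will be chosen large. Define $d_1$ by $h(d_1)=C_1$. Given $K$, we take $\delta$ so small that $d_1\le d_*$ and $h'\ge1$ on $[0,d_1]$.

We claim that $\Phi\le h(d)$ in $\{0\le d\le d_1\}$. Otherwise $\Phi-h(d)$ has a positive interior maximum. At that point $\Phi>-L-1$, so
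$$
k_0\le V=2\big(V(1-q)-\Phi\big)\le2(C_1+L+1).
$$
Therefore $|\Pi\nabla d|^2=1-q^2\ge k^2/V^2\ge c$. Differentiating $x\cdot\nabla U=k$ gives $\Pi\nabla W=-W^2Ax/k$, so $|B|\le C(1+|A|)$. By \eqref{coer}, Young's inequality and $h'\ge1$,
$$
0\ge\cL\big(\Phi-h(d)\big)\ge c|A|^2-C+cKh'^2-Ch'(1+|A|)\ge(cK-C')h'^2 .
$$
The constants do not depend on $K$ or $\delta$. For large $K$ this is a contradiction, which proves the claim.

Finally, $\delta\le d_1$, and for $d\le\delta$ we obtain
$$
\frac V2\ge-\Phi\ge L+1-\log2\ge L .
$$
This completes the proof of Theorem \ref{thm:est}. \qed

\end{document}
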